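\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\cto}{\xrightarrow{\,c\,}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\Large Homogenization of Poisson--Nernst--Planck equations for multiple species in an arbitrary ergodic porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize the Poisson--Nernst--Planck (PNP) equations in a dielectric solid whose pore space is an arbitrary stationary ergodic open set. The result holds for any number of species, in any dimension, globally in time and for large data. No regularity, connectedness or non-degeneracy of the pore space is assumed. In this generality the concentrations need not be strongly compact, and the limit is a PNP system with a continuum of anisotropic species, one for each ion and each type of pore cluster. The only estimate we use is the free energy inequality. We show that the electric field converges strongly up to correctors, and we recover the drift term from weak limits of cut-offs of the concentrations. We also construct the microscopic solutions and prove weak--strong uniqueness for the limit. For a class of media made of channels, the limit has a unique global solution also in dimension three, and the whole sequence converges.
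\end{abstract}

\section{Introduction}

The Poisson--Nernst--Planck (PNP) equations describe ions that diffuse and drift in their own electric field. We derive their macroscopic limit in a random porous medium whose geometry is only assumed to be stationary and ergodic.

\subsection{Motivation}
Macroscopic PNP models are used for rocks, clays and membranes crossed by ion channels. Their derivations assume a regular and connected pore space. Real materials contain closed pores, dead ends, cusps and channels that never meet. Moreover, the solid stops the ions but not the electric field. We ask which macroscopic model holds in such a material.

\subsection{The mathematical model}
The material occupies $\Omega\subset\R^n$ and has microscopic length $\e$. The species $i\in\{1,\dots,N\}$ has charge number $z_i$ and lives in the pore space $\Omega_{i,\e}\subset\Omega$. We write its concentration as $c_{i,\e}=w_i^\e u_{i,\e}$, where $-\log w_i^\e$ is a given wall potential; $w_i^\e=1$ is the classical case. The equations are
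\begin{equation}\label{micro}
\begin{aligned}
w_i^\e\partial_tu_{i,\e}-\nabla\cdot\big[w_i^\e D_i^\e(\nabla u_{i,\e}+z_iu_{i,\e}\nabla\phi_\e)\big]&=0&&\text{in }(0,T)\times\Omega_{i,\e},\\
u_{i,\e}(0)&=u_i^0&&\text{in }\Omega_{i,\e},\\
-\nabla\cdot(\kappa^\e\nabla\phi_\e)&=\sum_iz_ic_{i,\e}+\xi_\e&&\text{in }(0,T)\times\Omega,
\end{aligned}
\end{equation}
with zero flux on $\partial\Omega_{i,\e}$ and a Dirichlet or Neumann condition for $\phi_\e$ on $\partial\Omega$. Here $D_i^\e$ is the diffusivity, $\kappa^\e$ is the permittivity of the fluid or solid, and $\xi_\e$ is a fixed surface or volume charge.

Our main result, Theorem \ref{main}, states that almost surely every limit point of the solutions satisfies
\begin{equation}\label{macro}
\begin{aligned}
\partial_tu_i-\nabla\cdot\big[A_i(s)(\nabla u_i+z_iu_i\nabla\phi)\big]&=0,\qquad u_i(0)=u_i^0,\\
-\nabla\cdot(A_0\nabla\phi)&=\sum_iz_i\int u_i\,d\nu_i(s)+\xi
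\end{aligned}
\end{equation}
in $(0,T)\times\Omega$, with the corresponding boundary conditions. The unknown $u_i(t,x,s)$ depends on the type $s$ of the connected component of the pore space in which the ion lies. The matrices $A_i(s)\ge0$ come from cell problems and may be degenerate.

\subsection{Previous contributions}
For periodic media, two-species systems with fluid flow were homogenized in \cite{Sch,RMK}, and a dielectric solid was considered in \cite{SB}. Multiple species were treated with an additional nonlinear diffusion in \cite{BGN} and without it by Bhattacharya \cite{Bha}. The latter paper is our starting point. It concerns a smooth, connected, periodic pore space in an insulating solid, with $n\le3$. Its main step is the strong convergence of the concentrations.

For random media, Mikeli\'c and Piatnitski \cite{MP} studied the linearized equations in disperse media, and \cite{TFDT} considers a stochastic-periodic setting. Linear equations on general random perforated domains were homogenized by Zhikov \cite{Zh}; see also \cite{ZP}. For nonlinear equations, the approach of Heida \cite{He} constructs extension operators under quantitative assumptions on the geometry. Heida, Jahnel and Vu \cite{HJV} obtain an indirect result for a quasilinear equation by first regularizing the geometry. Limits with several continua are known for linear problems \cite{MK,Ta}. We know of no earlier homogenization theorem for the PNP equations without geometric assumptions.

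\subsection{Mathematical challenge}
There are three difficulties. First, strong convergence of the concentrations is false in general. Ions in two neighbouring channels of different diffusivity have different concentrations, however small $\e$ is. Thus no Aubin--Lions--Simon lemma is available for the product $u_{i,\e}\nabla\phi_\e$.

Second, this product is not known to be integrable. In \cite{BFPR,Bha} the diffusion and the drift are estimated separately, through an integration by parts which uses the prescribed boundary condition for $\phi_\e$ on the pore walls. For a dielectric solid there is no such condition, and the free energy controls only the sum of the two terms.

Third, the total flux is only integrable, while the correctors of an irregular medium are only square integrable. They cannot be paired directly.

\subsection{Main idea}
We obtain compactness from the field. Poisson's equation is uniformly elliptic and its right-hand side is equi-integrable. Hence $\nabla\phi_\e$ converges strongly in $L^1$ up to correctors (Lemma \ref{field}); this is in the spirit of Boccardo and Murat \cite{BM}. For a given field the Nernst--Planck flux is linear in the concentration, so weak convergence of the latter should suffice.

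To make this precise, we pass to weak limits in cut-offs of the concentration, renormalize these limits again, and then remove the cut-off. The device comes from DiPerna and Lions \cite{DL}. The cut-off error is small because weak limits are constant on each component of the pore space, while the correctors are bounded in mean square over each type of component.

\begin{remark}
As in \cite{Bha}, the Debye length is macroscopic. We assume a positive permittivity in the solid, so a perfectly insulating solid is not covered. We also do not settle uniqueness for connected media in dimension three, where it is open even without microstructure \cite{BFPR}. In that case we obtain convergence along subsequences for all times, and of the whole sequence as long as the limit is regular.
\end{remark}

\subsection{Outline of the paper}
Section 2 introduces the microscopic problem and solves it. Section 3 contains the uniform estimates and Section 4 the convergence results. In Section 5 we derive \eqref{macro} and study its uniqueness. Auxiliary results are collected in the Appendix.

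\subsection{Function spaces and notations}
(1) We set $Q=(0,T)\times\Omega$, $\eta(r)=r\log r-r+1$ and $b(r)=r/(1+r)$.

(2) For a bounded open set $U$, $W^{1,\infty}(U)$ consists of the bounded functions with bounded weak gradient in $U$, and $H(U)$ is its closure in $H^1(U)$. The space $H(U)$ is stable under composition with $C^1$ functions with bounded derivative. It equals $H^1(U)$ if $U$ is a Lipschitz domain.

(3) Functions on a pore space are extended by zero. We drop the index $i$ when only one species is involved. Constants $C$ do not depend on $\e$.

\section{The microscopic problem}

\subsection{Geometry of the microscopic domain}
Let $(\Sigma,\PP)$ be a standard Borel probability space with a Borel, measure-preserving, ergodic action $(\tau_y)_{y\in\R^n}$. The \emph{realization} of a function $h$ on $\Sigma$ is $y\mapsto h(\tau_y\omega)$, and we write $h^\e(x)=h(\tau_{x/\e}\omega)$.

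A \emph{pore space} is a Borel set $F\subset\Sigma$ with $\PP(F)>0$ such that $F(\omega)=\{y:\tau_y\omega\in F\}$ is a random open set. This means that $F(\omega)$ is open and that $d_F(\omega)=\operatorname{dist}(0,\R^n\setminus F(\omega))$ is Borel. The connected components of $F(\omega)$ are called \emph{clusters}. We fix pore spaces $F_1,\dots,F_N$, which may differ since ions differ in size, and put
\[
\Omega_{i,\e}=\Omega\cap\e F_i(\omega).
\]

\subsection{Assumptions on the data}
\begin{itemize}
\item[(A1)] $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $T>0$ and $z_i\in\R$.
\item[(A2)] There are $0<\lambda\le\Lambda$ such that the Borel functions $w_i$ and symmetric matrices $D_i,\kappa$ satisfy $\lambda\le w_i,D_i\le\Lambda$ on $F_i$ and $\lambda\le\kappa\le\Lambda$ on $\Sigma$.
\item[(A3)] The potential belongs to $X$, which is either $H^1_0(\Omega)$ or the space of functions in $H^1(\Omega)$ with mean zero. The fixed charges satisfy $\xi_\e\to\xi$ strongly in $X'$.
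\item[(A4)] $u_i^0\in L^\infty(\Omega)$ and $u_i^0\ge0$.
\end{itemize}
If the total charge vanishes, the second choice of $X$ gives the Neumann problem. The surface charges of \cite{Bha} are an example for (A3).

\subsection{Existence of weak solutions for microscopic PNP}
In this subsection $\e$ and $\omega$ are fixed and omitted, and $U_i=\Omega_{i,\e}$. Following \cite{GG}, we work with the free energy and its dissipation,
\[
\mathcal E(t)=\sum_i\int_{U_i}w_i\eta(u_i(t))+\frac12\int_\Omega\kappa\nabla\phi(t)\cdot\nabla\phi(t),
\qquad \mathcal D_i(t)=\int_0^t\!\!\int_{U_i}w_iD_iZ_i\cdot Z_i .
\]
Formally $Z_i=\sqrt{u_i}\,\nabla(\log u_i+z_i\phi)$.

\begin{definition}\label{defmicro}
Measurable maps $u_i:[0,T]\to L^1(U_i)$, $u_i\ge0$, and $\phi:[0,T]\to X$ form an \emph{energy solution} of \eqref{micro} if there are $Z_i\in L^2((0,T)\times U_i)^n$ such that $b(u_i)\in L^2(0,T;H(U_i))$,
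\begin{equation}\label{E1}
\nabla b(u_i)=b'(u_i)\big(\sqrt{u_i}\,Z_i-z_iu_i\nabla\phi\big),
\end{equation}
and, for every $t\in[0,T]$,
\begin{align}
\int_{U_i}w_i(u_i(t)-u_i^0)\psi&=-\int_0^t\!\!\int_{U_i}w_iD_i\sqrt{u_i}\,Z_i\cdot\nabla\psi&&\forall\psi\in W^{1,\infty}(U_i),\label{E2}\\
\int_\Omega\kappa\nabla\phi(t)\cdot\nabla\psi&=\sum_iz_i\int_{U_i}w_iu_i(t)\psi+\xi_\e(\psi)&&\forall\psi\in X\cap L^\infty,\label{E3}\\
\mathcal E(t)+\sum_i\mathcal D_i(t)&\le\mathcal E(0).\label{E4}
\end{align}
\end{definition}

Identity \eqref{E1} says that $\nabla u_i+z_iu_i\nabla\phi=\sqrt{u_i}Z_i$, although the two terms on the left need not be integrable.

\begin{proposition}\label{exist}
Under (A1)--(A4), an energy solution exists for every $\e$ and $\omega$.
\end{proposition}

\begin{proof}
We discretize in entropy variables, as in \cite{Ju}. Choose increasing finite-dimensional spaces $X^k\subset X\cap C^1(\overline\Omega)$ and $X_i^k\subset W^{1,\infty}(U_i)$ such that $X_i^k$ contains the restrictions of $X^k$. By separability we can arrange two density properties. Every element of $X\cap L^\infty$ is the $H^1$-limit of a uniformly bounded sequence from $\bigcup_kX^k$. Every element of $W^{1,\infty}(U_i)$ is the weak$^*$ limit of a sequence from $\bigcup_kX_i^k$.

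Let $h=T/k$. We start from $u_i^0+1/k$ and the corresponding Galerkin solution of \eqref{E3} in $X^k$. Given the previous state $(\tilde u,\tilde\phi)$, we seek $\ell_i\in X_i^k$ and $\phi\in X^k$ such that, with $u_i=e^{\ell_i}$ and $g_i=\nabla\ell_i+z_i\nabla\phi$,
\begin{align*}
\int w_i(u_i-\tilde u_i)\psi+h\int w_iu_iD_ig_i\cdot\nabla\psi&=0&&\forall\psi\in X_i^k,\\
\int\kappa\nabla(\phi-\tilde\phi)\cdot\nabla\psi+h\sum_iz_i\int w_iu_iD_ig_i\cdot\nabla\psi&=0&&\forall\psi\in X^k.
\end{align*}
Taking $\psi=\ell_i$ and $\psi=\phi$, the left-hand sides add up to
\begin{equation}\label{pair}
\sum_i\int w_i(e^{\ell_i}-\tilde u_i)\ell_i+\int\kappa\nabla(\phi-\tilde\phi)\cdot\nabla\phi+h\sum_i\int w_iu_iD_ig_i\cdot g_i .
\end{equation}
Since $\tilde u_i$ lies between positive constants, $(e^{\ell}-\tilde u_i)\ell\ge c|\ell|-C$ for some $c>0$. So \eqref{pair} is positive on a large sphere, and Brouwer's theorem gives a solution. Combining the two equations shows that \eqref{E3} on $X^k$ is preserved. By convexity, the vanishing of \eqref{pair} gives the discrete energy inequality.

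Let $u^k,\phi^k$ and $Z^k=\sqrt{u^k}g^k$ be piecewise constant in time. They satisfy \eqref{E1}, and \eqref{E4} with a right-hand side that converges to $\mathcal E(0)$. Hence $u^k(t)$ is equi-integrable, uniformly in $t$, and $\nabla b(u^k)$ is bounded in $L^2$. For $\psi\in\bigcup_kX_i^k$ and large $k$,
\[
\Big|\int w(u^k(t)-u^k(t'))\psi\Big|\le C_\psi(|t-t'|+h)^{1/2}.
\]
Thus, along a subsequence, $u^k(t)\rightharpoonup u(t)$ in $L^1(U)$ for every $t$, and $Z^k\rightharpoonup Z$ in $L^2$. Also $\phi^k(t)\rightharpoonup\phi(t)$ in $X$, because every weak limit point solves \eqref{E3}.

To get strong convergence we argue as in \cite{RS}. For $L>0$ let $S_k=\{t:\|\nabla b(u^k(t))\|_{L^2}\le L\}$. Rellich's theorem on balls inside $U$ and equi-integrability give
\[
1_{S_k}(t)\,\|u^k(t)-u(t)\|_{L^1}\to0\quad\text{for every }t.
\]
The complement of $S_k$ has measure at most $C/L^2$. Therefore $u^k\to u$ in $L^1((0,T)\times U)$ and $\sqrt{u^k}\to\sqrt u$ in $L^2$. We can now pass to the limit in \eqref{E1} and \eqref{E2}, and \eqref{E4} follows by lower semicontinuity.
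\end{proof}

\section{Uniform estimates for microscopic solutions}

Let $(u_\e,\phi_\e)$ be arbitrary energy solutions, and set $j_\e=D^\e\sqrt{u_\e}\,Z_\e$.

\subsection{Estimates for microscopic PNP}
\begin{proposition}\label{est}
We have
\[
\sup_t\int_{\Omega_\e}\eta(u_\e(t))+\sup_t\|\phi_\e(t)\|_{H^1(\Omega)}+\|Z_\e\|_{L^2(Q)}\le C.
\]
The family $\{u_\e(t)\}_{\e,t}$ is equi-integrable on $\Omega$, and $\{j_\e\}$ is equi-integrable on $Q$.
\end{proposition}
\begin{proof}
The initial charge is bounded in $X'$, so $\mathcal E_\e(0)\le C$ and \eqref{E4} gives the bound. The remaining claims follow from the superlinear growth of $\eta$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimates under cut-off functions}
Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For integers $K\ge8$ define
\[
\chi_K(r)=\chi(r/K),\qquad\beta_K(r)=\int_0^r\chi_K,\qquad\gamma_K(r)=r\chi_K(r).
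\]
Then
\begin{equation}\label{cut}
0\le\gamma_K(r)\le\beta_K(r)\le\min(r,2K),\qquad r-\gamma_K(r)\le\frac{2\eta(r)}{\log K}.
\end{equation}

\begin{proposition}\label{cutest}
For fixed $K$, the functions $\beta_K(u_\e)$ and $\gamma_K(u_\e)$ are bounded in $L^\infty$ and in $L^2(0,T;H(\Omega_\e))$. Moreover,
\begin{equation}\label{cutflux}
D^\e\nabla\beta_K(u_\e)=\chi_K(u_\e)j_\e-z\gamma_K(u_\e)D^\e\nabla\phi_\e .
\end{equation}
\end{proposition}
\begin{proof}
Both $\beta_K\circ b^{-1}$ and $\gamma_K\circ b^{-1}$ are smooth on $[0,1)$ and constant near $1$. Apply the chain rule, \eqref{E1} and Proposition \ref{est}.
\end{proof}

\section{Convergence of solutions of microscopic PNP}

\subsection{Clusters and cell problems}
Fix a species, and let $\nu=w\PP$ on $F$. Let $\mathcal C$ be the algebra of bounded functions $\psi$ on $F$ whose realizations almost surely have a weak gradient in $F(\omega)$, given by the realization of a bounded field $\nabla\psi$. The sets $E\subset F$ with $1_E\in\mathcal C$ and $\nabla1_E=0$ form a $\sigma$-algebra $\mathcal I$. A bounded function is $\mathcal I$-measurable exactly when its realizations are a.e.\ constant on each cluster. We denote by $\av{\cdot}$ the conditional expectation given $\mathcal I$ with respect to $\nu$.

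Let $\mathcal V$ be the closure of $\{\nabla\psi:\psi\in\mathcal C\}$ in $L^2(\nu)^n$. The cell problem is to find $v_j\in\mathcal V$ such that
\[
\int_FD(e_j+v_j)\cdot v\,d\nu=0\qquad\forall v\in\mathcal V.
\]
It is solved by orthogonal projection. Let $\Pi$ be the matrix with columns $e_j+v_j$. The space $\mathcal V$ is stable under multiplication by bounded $\mathcal I$-measurable functions. Hence
\begin{equation}\label{cell}
\av{\Pi^TDv}=0\quad\forall v\in\mathcal V,\qquad\text{and}\qquad A:=\av{\Pi^TD\Pi}=\av{\Pi^TD}.
\end{equation}
The Cauchy--Schwarz inequality gives $0\le A\le\Lambda$, and therefore $\av{|\Pi|^2}\le C$.

There are bounded matrices $\Pi^l$, with columns $e_j+\nabla\psi_j^l$ and $\psi_j^l\in\mathcal C$, such that
\begin{equation}\label{approx}
\Pi^l\to\Pi\ \text{in }L^2(\nu),\qquad\av{|\Pi^l|^2}\le C.
\end{equation}
Indeed, take any sequence with $\nabla\psi^l_j\to v_j$ and multiply $\psi_j^l$ by the indicator of the set $\{\av{|\nabla\psi_j^l-v_j|^2}\le1\}\in\mathcal I$.

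The same construction with $F=\Sigma$, $w=1$ and $D=\kappa$ gives the classical corrector matrix $\Pi_0$ and the constant matrix $A_0\ge\lambda$. The columns of $\Pi_0-I$, restricted to $F$, lie in $\mathcal V$. Thus
\begin{equation}\label{cross}
\av{\Pi^TD\Pi_0}=A.
\end{equation}

\subsection{Two-scale convergence on clusters}
Fix a countable algebra $\mathcal A$ that generates $\mathcal I$ up to null sets. A \emph{test function} is a finite sum $\Theta=\sum_k\zeta_k(t,x)1_{E_k}(s)$ with $\zeta_k\in C(\overline Q)$ and disjoint $E_k\in\mathcal A$. Put $\Theta^\e=\sum_k\zeta_k1_{E_k}^\e$, $dm_\e=w^\e\,dx\,dt$ and $dm=dx\,dt\,d\nu(s)$. Functions on $Q\times F$ are always $\mathcal I$-measurable in $s$. We write $g_\e\cto g$ if $g\in L^1(m)$ and
\[
\int g_\e\Theta^\e\,dm_\e\to\int g\,\Theta\,dm\qquad\text{for all test functions }\Theta.
\]
We use the same notation for functions that do not depend on $t$. This is the stochastic two-scale convergence of \cite{ZP}, restricted to $\mathcal I$.

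For $h\in L^1(\PP)$, the ergodic theorem says that almost surely $h^\e\rightharpoonup\E h$ weakly in $L^1(\Omega)$ \cite[Chapter 7]{JKO}. We use it, and Lemma \ref{sol}, only for countably many functions, all determined by the medium and its coefficients. From now on $\omega$ lies in the resulting set of full measure, on which we also require Lemma \ref{classical}. This set does not depend on $u_i^0$, $\xi_\e$ or the solutions.

\begin{lemma}\label{ts}
(a) Every equi-integrable sequence has a subsequence with $g_\e\cto g$. The convergence preserves order, and $\|g\|_{L^1(m)}\le\liminf\|g_\e\|_{L^1(m_\e)}$.

(b) Let $\theta_\e$ be bounded in $L^\infty$ and in $L^2(0,T;H^1(\Omega_\e))$, with $\theta_\e\cto\theta$. Then $\theta_\e h^\e\cto\theta\av h$ for every $h$ in any countable subset of $L^1(\nu)$ fixed in advance.
\end{lemma}

\begin{proof}
(a) If $|g_\e|\le K$, then $\limsup|\int g_\e\Theta^\e dm_\e|\le K\|\Theta\|_{L^1(m)}$. Separability and duality give a limit with $|g|\le K$. The order and norm statements follow by testing. In the general case, apply this to the truncations of $g_\e$. By equi-integrability their limits form a Cauchy sequence in $L^1(m)$.

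(b) Replacing $h$ by $1_Eh$, it suffices to test with $\zeta(t,x)$. By the ergodic theorem it also suffices to prove the claim for a countable family of bounded $h$ whose span is dense in $L^1(\nu)$. For such $h$ we may take $\zeta\in C^1_c(Q)$.

The claim holds for $h=1_E$, $E\in\mathcal A$, by definition. Next, let $\varphi\in C_c^\infty(B_\delta)$, and let $g$ be bounded and vanish outside $\{d_F>2\delta\}$. Put
\[
G(\omega)=\int\varphi(y)g(\tau_{-y}\omega)\,dy,\qquad G_j(\omega)=\int\partial_j\varphi(y)g(\tau_{-y}\omega)\,dy .
\]
The realization of $G$ is smooth, is supported at distance at least $\delta$ from the solid, and has derivatives $G_j$. For $f\in L^\infty(F)$,
\[
\E[fG_j]=\E\Big[g(\omega)\int\partial_j\varphi(y)f(\tau_y\omega)\,dy\Big].
\]
So $f$ annihilates all $G_j$ exactly when its realizations have zero gradient in $F(\omega)$, that is, when $f$ is $\mathcal I$-measurable. In particular $h=G_j/w$ has $\av h=0$. The claim holds for this $h$, because
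\[
\int\theta_\e h^\e\zeta\,dm_\e=-\e\int_0^T\!\!\int_{\Omega_\e}G^\e\,\partial_j(\theta_\e\zeta)\to0 .
\]
A bounded function annihilating both families is zero. By the Hahn--Banach theorem their span is dense, and by separability a countable subfamily suffices.
\end{proof}

\subsection{Strong convergence of the electric field}
\begin{lemma}\label{field}
Let $\rho_\e\rightharpoonup\rho$ in $L^1(\Omega)$. Let $\phi_\e$ be bounded in $X$ and satisfy
\[
\int\kappa^\e\nabla\phi_\e\cdot\nabla\psi=\int\rho_\e\psi+\xi_\e(\psi)\qquad\forall\psi\in X\cap L^\infty.
\]
Then $\phi_\e\rightharpoonup\phi$ in $X$, where $\phi$ solves the same equation with $A_0,\rho,\xi$. Moreover, for all $G\in C(\overline\Omega)^n$,
\begin{equation}\label{corr}
\limsup_{\e\to0}\|\nabla\phi_\e-\Pi_0^\e G\|_{L^1(\Omega)}\le C\|\nabla\phi-G\|_{L^1(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
The limit equation has at most one solution in $X$, so we may pass to subsequences and assume $\phi_\e\rightharpoonup\phi$. Let $\rho_\e^K$ be the truncation of $\rho_\e$ at height $K$, and let $\phi_\e^K$ be the solution with $\rho_\e^K$ in place of $\rho_\e$. By equi-integrability, $\delta_K=\sup_\e\|\rho_\e-\rho_\e^K\|_{L^1}\to0$. Lemma \ref{stamp} gives
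\[
\|\nabla(\phi_\e-\phi_\e^K)\|_{L^1}\le C\delta_K.
\]
Along a subsequence, $\rho_\e^K\to\rho^K$ weakly$^*$ in $L^\infty$, hence strongly in $X'$, for every $K$. By Lemma \ref{classical}, $\phi_\e^K\rightharpoonup\phi^K$, the homogenized solution for $\rho^K+\xi$. Also $\|\rho-\rho^K\|_{L^1}+\|\nabla(\phi-\phi^K)\|_{L^1}\le C\delta_K$. Letting $K\to\infty$ gives the equation for $\phi$, first for $\psi\in X\cap C^1(\overline\Omega)$ and then by bounded approximation.

For any continuous $G'$, Lemma \ref{classical} and the ergodic theorem bound the left-hand side of \eqref{corr} by
\[
C\delta_K+C\|\nabla\phi^K-G'\|_{L^2}+C\|G'-G\|_{L^1}.
\]
Let $G'\to\nabla\phi^K$ in $L^2$, and then $K\to\infty$.
\end{proof}

\begin{proposition}\label{limits}
There is a subsequence such that, for every species and every $K$,
\[
u_\e\cto u,\quad\beta_K(u_\e)\cto B_K,\quad\gamma_K(u_\e)\cto\Gamma_K,\quad j_\e\cto J,\quad\chi_K(u_\e)(\Pi^\e)^Tj_\e\cto J_K .
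\]
For every $t$ we have $u_\e(t)\cto u(t)$ and $\phi_\e(t)\rightharpoonup\phi(t)$ in $X$, and \eqref{corr} holds. Furthermore,
\begin{gather}
0\le\Gamma_K\le B_K\le u,\qquad\|u-\Gamma_K\|_{L^1(m)}\le C/\log K,\label{tails}\\
\gamma_K(u_\e)(\Pi^TD)^\e\nabla\phi_\e\cto\Gamma_KA\nabla\phi .\label{drift}
\end{gather}
\end{proposition}

\begin{proof}
The five sequences are equi-integrable. For the last one, note that it is bounded by $C\sqrt K\,|\Pi^\e||Z_\e|$ and that $|\Pi^\e|^2$ is equi-integrable. So Lemma \ref{ts}(a) gives the limits, and \eqref{tails} follows from \eqref{cut}.

Test \eqref{E2} with $\zeta1_E^\e$, where $\zeta\in C^1(\overline\Omega)$ and $E\in\mathcal A$. Then every limit point $u(t)$ of $u_\e(t)$ satisfies
\begin{equation}\label{cont}
\int_\Omega(u(t)-u^0)\zeta\,dx=-\int_0^t\!\!\int_\Omega J\cdot\nabla\zeta\qquad\nu\text{-a.e.}
\end{equation}
Thus the limit point is unique, and for a.e.\ $t$ it agrees with the space-time limit. In particular $c_\e(t)\rightharpoonup\int u(t)\,d\nu$ in $L^1(\Omega)$, and Lemma \ref{field} applies at each time.

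It remains to prove \eqref{drift}. Let $h$ belong to a fixed sequence of bounded matrices converging to $\Pi^TD$ in $L^2(\nu)$, and let $G\in C(\overline Q)^n$. Proposition \ref{cutest} and Lemma \ref{ts}(b) give
\[
\gamma_K(u_\e)h^\e\Pi_0^\e G\cto\Gamma_K\av{h\Pi_0}G.
\]
By Fatou's lemma, \eqref{corr} also holds in $L^1(Q)$. Letting $G\to\nabla\phi$ in $L^1(Q)$, we obtain $\gamma_K(u_\e)h^\e\nabla\phi_\e\cto\Gamma_K\av{h\Pi_0}\nabla\phi$. Since $\nabla\phi_\e$ is bounded in $L^2(Q)$, we may let $h\to\Pi^TD$. Now use \eqref{cross}.
\end{proof}

\section{The homogenized problem}

\subsection{Derivation of homogenized PNP}
Let
\[
\mathcal E_0(t)=\sum_i\int_\Omega\int\eta(u_i(t))\,d\nu_i\,dx+\frac12\int_\Omega A_0\nabla\phi(t)\cdot\nabla\phi(t).
\]

\begin{definition}\label{defmacro}
Functions $u_i(t,x,s)\ge0$ and $\phi:[0,T]\to X$ form an \emph{energy solution} of \eqref{macro} if there are $Y_i\in L^2(m_i)^n$ with the following properties. For $\nu_i$-a.e.\ $s$, in distributions on $Q$,
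\begin{equation}\label{H1}
A_i^{1/2}\nabla b(u_i)=b'(u_i)\big(\sqrt{u_i}\,Y_i-z_iu_iA_i^{1/2}\nabla\phi\big).
\end{equation}
For every $t\in[0,T]$, the identity \eqref{cont} holds for all $\zeta\in C^1(\overline\Omega)$ with $J_i=\sqrt{u_i}A_i^{1/2}Y_i$, and
\begin{gather}
\int_\Omega A_0\nabla\phi(t)\cdot\nabla\psi=\sum_iz_i\int_\Omega\int u_i(t)\psi\,d\nu_i\,dx+\xi(\psi)\qquad\forall\psi\in X\cap L^\infty,\label{H3}\\
\mathcal E_0(t)+\sum_i\int_{(0,t)\times\Omega\times F_i}|Y_i|^2\,dm_i\le\mathcal E_0(0).\label{H4}
\end{gather}
\end{definition}

\begin{theorem}\label{main}
Let $F_1,\dots,F_N$ be arbitrary pore spaces and assume (A1)--(A4). For almost every $\omega$ the following holds. Every sequence of energy solutions of \eqref{micro}, with $\e\to0$, has a subsequence that converges to an energy solution of \eqref{macro}. More precisely, $j_{i,\e}\cto J_i$ and, for every $t\in[0,T]$,
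\[
u_{i,\e}(t)\cto u_i(t),\qquad c_{i,\e}(t)\rightharpoonup\int u_i(t)\,d\nu_i\ \text{ in }L^1(\Omega),\qquad\phi_\e(t)\rightharpoonup\phi(t)\ \text{ in }H^1(\Omega),
\]
and the corrector estimate \eqref{corr} holds.
\end{theorem}

\begin{proof}
Take the subsequence of Proposition \ref{limits}. We already have the convergences, \eqref{cont} and \eqref{H3}. By \eqref{cut} and \eqref{tails}, Lemma \ref{ts}(b) extends from $\gamma_K(u_\e)$ to $u_\e$ for bounded $h$:
\begin{equation}\label{avu}
u_\e h^\e\cto u\av h .
\end{equation}

\textbf{Step 1: The flux.} Test \eqref{E2} with $\e\zeta(x)(1_E\psi_j^l)^\e$. This gives, for every $t$,
\[
\int_0^t\!\!\int_{\Omega_\e}w^\e\zeta1_E^\e\,j_\e\cdot(\nabla\psi_j^l)^\e=O(\e).
\]
Since $j_\e$ is bounded in $L^1$, it follows that
\begin{equation}\label{fluxcorr}
\big((\Pi^l)^\e\big)^Tj_\e\cto J\qquad\text{for every }l.
\end{equation}
Let $\Theta$ be a vector-valued test function, and integrate over times less than $t$. By \eqref{fluxcorr}, the Cauchy--Schwarz inequality and \eqref{avu},
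\[
\Big|\int J\cdot\Theta\,dm\Big|^2\le\liminf_{\e\to0}\mathcal D_\e(t)\int u\,\av{(\Pi^l)^TD\Pi^l}\Theta\cdot\Theta\,dm .
\]
By \eqref{approx}, the matrices $\av{(\Pi^l)^TD\Pi^l}$ are uniformly bounded and converge to $A$ in measure. So we may replace them by $A$. The Riesz representation theorem yields
\begin{equation}\label{diss}
J=\sqrt u\,A^{1/2}Y,\qquad\int_{(0,t)\times\Omega\times F}|Y|^2\,dm\le\liminf_{\e\to0}\mathcal D_\e(t),
\end{equation}
where $Y$ takes values in the range of $A$ and vanishes on $\{u=0\}$. These two conditions determine $Y$ from $J$, so $Y$ is the same for all $t$.

\textbf{Step 2: The cut-off error.} We have
\[
\big((\Pi^l)^\e\big)^Tj_\e-\chi_K(u_\e)(\Pi^\e)^Tj_\e=(1-\chi_K(u_\e))\big((\Pi^l)^\e\big)^Tj_\e+\chi_K(u_\e)\big((\Pi^l-\Pi)^\e\big)^Tj_\e .
\]
The left-hand side converges to $J-J_K$. On the right we use the $L^2$ bound on $Z_\e$, the inequality $(1-\chi_K(r))^2r\le r-\gamma_K(r)$, Lemma \ref{ts} and \eqref{avu}. We obtain
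\[
\|J-J_K\|_{L^1(m)}\le C\Big(\int(u-\Gamma_K)\av{|\Pi^l|^2}\,dm\Big)^{1/2}+C\sqrt K\,\|\Pi^l-\Pi\|_{L^2(\nu)} .
\]
Let $l\to\infty$. By \eqref{approx} and \eqref{tails},
\begin{equation}\label{JK}
\|J-J_K\|_{L^1(m)}\le C(\log K)^{-1/2}.
\end{equation}

\textbf{Step 3: The Nernst--Planck law.} By \eqref{cell}, Lemma \ref{sol} applies to the columns of $w1_ED\Pi$, $E\in\mathcal A$. Hence, for $\zeta\in C_c^1(Q)$,
\[
\int1_E^\e(\Pi^TD)^\e\,\nabla\big(\zeta\beta_K(u_\e)\big)\,dm_\e=0 .
\]
Insert \eqref{cutflux} and pass to the limit, using Lemma \ref{ts}(b), the definition of $J_K$ and \eqref{drift}:
\[
\int1_E\big[B_KA\nabla\zeta+\zeta(J_K-z\Gamma_KA\nabla\phi)\big]\,dm=0 .
\]
Thus, for a.e.\ $s$, we have $A\nabla B_K=J_K-z\Gamma_KA\nabla\phi$ in distributions on $Q$. The matrix $A(s)$ is constant and the right-hand side is integrable. So the chain rule applies and gives
\[
A\nabla b(B_K)=b'(B_K)J_K-z\,b'(B_K)\Gamma_K\,A\nabla\phi .
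\]
Here $0\le b'(B_K)\le1$, and $0\le b'(B_K)\Gamma_K\le1$ because $\Gamma_K\le B_K$. By \eqref{tails} and \eqref{JK} there is a subsequence of $K$ along which, for a.e.\ $s$, $B_K\to u$, $\Gamma_K\to u$ and $J_K\to J$ in $L^1(Q)$ and almost everywhere. Dominated convergence gives
\[
A\nabla b(u)=b'(u)(J-zuA\nabla\phi).
\]
Multiplying by the pseudo-inverse of $A^{1/2}$ and using \eqref{diss}, we obtain \eqref{H1}.

\textbf{Step 4: The energy inequality.} For a test function $\Theta$ we have $\eta(u_\e)\ge u_\e\Theta^\e-e^{\Theta^\e}+1$, and $e^\Theta$ is again a test function. Passing to the limit and taking the supremum over $\Theta$ shows that the entropy is lower semicontinuous at every $t$. The electric energy is lower semicontinuous by Lemma \ref{classical}, and the dissipation by \eqref{diss}. Finally, $w_i^\e u_i^0\to\nu_i(F_i)u_i^0$ weakly$^*$ in $L^\infty$, hence strongly in $X'$. So $\mathcal E_\e(0)\to\mathcal E_0(0)$ by Lemma \ref{classical} and the ergodic theorem. Therefore \eqref{E4} implies \eqref{H4}.
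\end{proof}

\begin{remark}\label{geometry}
The geometry enters \eqref{macro} as follows.

(a) \emph{$Ae_j=0$ on every cluster that is bounded in the direction $e_j$.} Indeed, let $h(\omega)$ be the supremum of $y_j$ over the cluster of the origin. Let $E_R\in\mathcal I$ be the set where this cluster has width at most $R$ in the direction $e_j$. Then $h1_{E_R}\in\mathcal C$ has gradient $-e_j1_{E_R}$, and \eqref{cell} gives the claim. In particular, closed pores carry immobile charge.

(b) If there is at most one unbounded cluster, then $\mathcal I$ is trivial on it, by ergodicity. The matrix $A_i$ is then constant there, and \eqref{macro} describes $N$ mobile species and an additional fixed charge.

(c) Consider disjoint straight cylinders of bounded cross-section parallel to $e_n$, with $w=1$ and a random scalar diffusivity $a$ that is constant on each cylinder. Then $A=a\,e_n\otimes e_n$. Already for $z=0$ the limit concentration is a mixture of heat flows over the law of $a$. So the continuum of species in \eqref{macro} cannot be avoided, and strong convergence to a function of $(t,x)$ fails.
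\end{remark}

\subsection{On uniqueness of the homogenized problem}
We call $(\bar u,\bar\phi)$ a \emph{regular solution} if it solves \eqref{macro} weakly, $\bar\phi\in C^1(\overline Q)$, and the functions $\bar u_i(\cdot,\cdot,s)$ are bounded in $C^1(\overline Q)$ and bounded away from zero, uniformly in $s$.

\begin{theorem}\label{ws}
Suppose that \eqref{macro} has a regular solution $(\bar u,\bar\phi)$. Then it is the only energy solution, and the whole sequence converges in Theorem \ref{main}. If $\bar u_i$ does not depend on $s$, then also $\|u_{i,\e}(t)-\bar u_i(t)\|_{L^1(\Omega_{i,\e})}\to0$ for every $t$.
\end{theorem}

\begin{proof}
We use a relative energy with a truncation, in the spirit of \cite{Fi}. Write $\iint$ for integration over $\Omega\times F_i$ and summation over $i$. For an energy solution $(u,\phi)$ put
\[
r=u/\bar u,\qquad\bar\mu=\log\bar u+z\bar\phi,\qquad G=A^{1/2}\nabla\bar\mu,\qquad W=A^{1/2}\nabla(\phi-\bar\phi).
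\]
By \eqref{H3},
\[
\mathcal R:=\iint\bar u\,\eta(r)+\frac12\int A_0\nabla(\phi-\bar\phi)\cdot\nabla(\phi-\bar\phi)=\mathcal E_0-\bar{\mathcal E}_0-\iint\bar\mu(u-\bar u).
\]
The regular solution satisfies $\bar{\mathcal E}_0'=\iint\bar\mu\,\partial_t\bar u=-\iint\bar u|G|^2$. Using \eqref{H4}, and \eqref{cont} with the test function $\bar\mu$, we get for a.e.\ $t$
\[
\mathcal R(t)\le\int_0^t\!\!\iint\big[-|Y|^2+\sqrt u\,Y\cdot G-(u-\bar u)\partial_t\bar\mu\big].
\]
The symmetry of Poisson's equation gives $\iint z(u-\bar u)\partial_t\bar\phi=\iint z(\phi-\bar\phi)\partial_t\bar u$. Hence
\[
\iint(u-\bar u)\partial_t\bar\mu=\iint\partial_t\bar u\,\big[r-1+z(\phi-\bar\phi)\big].
\]
Let $S$ be smooth and concave, with $S(r)=r$ for $r\le2$ and $S$ constant for $r\ge3$. Then $0\le r-S(r)\le C\eta(r)$. By \eqref{H1} and the chain rule,
\[
\bar uA^{1/2}\nabla S(r)=S'(r)\big(\sqrt u\,Y-uG-zuW\big).
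\]
We test the equation for $\bar u$ with $S(r)-1+z(\phi-\bar\phi)$. This is allowed: since $\Omega$ is Lipschitz and $A(s)$ is constant, translation and mollification show that $C^1(\overline\Omega)$ is dense in $\{\psi\in L^2:A^{1/2}\nabla\psi\in L^2\}$. We obtain $\mathcal R(t)\le\int_0^t\iint(I+C\eta(r))$, where
\[
I=-|Y|^2+(1+S'(r))\sqrt u\,Y\cdot G-S'(r)u|G|^2+z(\bar u-S'(r)u)\,G\cdot W .
\]
Where $r\le2$, we have $(r-1)^2\le C\eta(r)$ and
\[
I=-|Y-\sqrt u\,G|^2+z(\bar u-u)G\cdot W\le C(\eta(r)+|W|^2).
\]
Where $r>2$, the function $S'(r)u$ is bounded and $r\le C\eta(r)$, so
\[
I\le u|G|^2+C|W|\le C(\eta(r)+|W|^2).
\]
Thus $\mathcal R(t)\le C\int_0^t\mathcal R$, and Gr\"onwall's lemma gives $(u,\phi)=(\bar u,\bar\phi)$ for a.e.\ $t$. By \eqref{cont} and \eqref{H3}, equality holds for all $t$. In particular the limit in Theorem \ref{main} does not depend on the subsequence.

The regular solution satisfies \eqref{H4} with equality. Hence each lower semicontinuous term in Step 4 above converges, including the entropy of each species. If $\bar u$ does not depend on $s$, it follows that
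\[
\int_{\Omega_\e}w^\e\big[\eta(u_\e)-\eta(\bar u)-(u_\e-\bar u)\log\bar u\big](t)\to0.
\]
The Csisz\'ar--Kullback inequality gives convergence in $L^1$.
\end{proof}

For the classical system in dimension three, large-data regularity is known for two species and for special coefficients; see \cite{CIL}. For media made of channels, the homogenized system needs no such restriction. The channels may be rough, tortuous and branching.

\begin{theorem}\label{channels}
Let $\Omega=(0,1)^n$, let $X$ be the mean-zero space, and let $A_0$ be diagonal. Suppose that almost surely each cluster is bounded in all coordinate directions except at most one. Suppose that $\xi$ and $u_i^0>0$ extend by even reflection to $C^2$ functions on $\mathbb T=\R^n/2\mathbb Z^n$. Then \eqref{macro} has a regular solution for every $T>0$. Consequently its energy solution is unique, and the whole sequence of microscopic solutions converges for all times.
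\end{theorem}

\begin{proof}
By Remark \ref{geometry}(a), $A_i(s)=a\,e_j\otimes e_j$, where $a\in[0,\Lambda]$ and $j$ depend on $i$ and $s$. We solve on $\mathbb T$. The solution will be even by uniqueness, which gives the boundary conditions. We have $\nabla\phi=k*(\rho+\xi)$, where $\rho=\sum_iz_i\int u_i\,d\nu_i$ and $|k(x)|\le C|x|^{1-n}$. The equation for $u$ becomes
\begin{equation}\label{duh}
u(t)=e^{ta\partial_j^2}u^0+z\int_0^ta\,\partial_je^{(t-t')a\partial_j^2}\big(u\,\partial_j\phi\big)(t')\,dt' .
\end{equation}
On $C^0$ and on $C^2$, the operator $a\partial_je^{ta\partial_j^2}$ has norm at most $C\sqrt{a/t}\le C/\sqrt t$. Convolution with $k$ is bounded on both spaces. So the contraction principle gives a local solution in $C([0,t_0];C^2(\mathbb T))$, bounded and measurable in $s$. It continues as long as $\sup_{i,s}\|u_i\|_{C^2}$ stays finite. It is classical, and the minimum principle gives a positive lower bound uniform in $s$.

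Let $M$ be the supremum of all $u_i$ up to a time in the existence interval, and let $L=1+\sup|\nabla\phi|$ up to that time. The mass of $u$ on each line in the direction $e_j$ is conserved. Hence $\int_{B_R(x)}u\le CR^{n-1}$ for all $x$ and all $R\le1$. We split the convolution into the ball of radius $(2+M)^{-1}$ and dyadic annuli outside it. This gives
\[
L\le C\log(2+M).
\]
Next let $0<\delta\le1$. If $at\le\delta$, then \eqref{duh} gives $u(t)\le\|u^0\|_\infty+CL\sqrt\delta\,M$. Otherwise we restart \eqref{duh} at time $t-\delta/a$ and use the mass bound on lines, which gives $u(t)\le C\delta^{-1/2}+CL\sqrt\delta\,M$. Choosing $\delta=c/L^2$ with $c$ small yields
\[
M\le CL\le C\log(2+M).
\]
Thus $M$ and $L$ are bounded independently of time. Finally,
\[
\|u\,\partial_j\phi\|_{C^2}\le C\big(L\|u\|_{C^2}+M\|\nabla\phi\|_{C^2}\big)\le C\big(1+\sup_{i,s}\|u_i\|_{C^2}\big).
\]
The singular Gr\"onwall inequality applied to \eqref{duh} bounds the $C^2$ norm on $[0,T]$. The equations then show that $\partial_tu$ and $\partial_t\phi$ are continuous and uniformly bounded. So the solution is regular, and Theorem \ref{ws} applies.
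\end{proof}

\appendix
\section{Appendix}

\begin{lemma}[Stationary fluxes]\label{sol}
Let $q\in L^2(F,\PP)^n$ satisfy $\E[q\cdot\nabla\psi]=0$ for all $\psi\in\mathcal C$. Then, almost surely,
\[
\int_{\Omega_\e}q^\e\cdot\nabla(\zeta v)=0\qquad\text{for all }\e>0,\ \zeta\in C_c^1(\Omega),\ v\in H(\Omega_\e).
\]
\end{lemma}

\begin{proof}
By density and scaling, it suffices to show that almost surely $\int q(\tau_y\omega)\cdot\nabla v(y)\,dy=0$ for all $v\in W^{1,\infty}(F(\omega))$ with bounded support.

Fix $R\in\mathbb N$. Consider the triples $(\omega,v,g)$ in which $v\in L^2(\R^n)$ and $g\in L^2(\R^n)^n$ vanish outside $B_R$, satisfy $|v|,|g|\le1$, and
\[
g=\nabla v\ \text{ in }F(\omega),\qquad\int q(\tau_y\omega)\cdot g(y)\,dy>0.
\]
They form a Borel set, because the first condition can be tested with countably many functions on each rational ball contained in $F(\omega)$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, the projection $\Sigma_R$ of this set to $\Sigma$ is $\PP$-measurable and admits a measurable selection. Extend the selection by zero, and choose jointly measurable versions $v(y,\omega)$ and $g(y,\omega)$. Define
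\[
\psi(\omega)=\int v(-y,\tau_y\omega)\,dy .
\]
Its realization is $x\mapsto\int v(x-y,\tau_y\omega)\,dy$, and $F(\tau_y\omega)+y=F(\omega)$. By Fubini's theorem, $\psi\in\mathcal C$ and $\nabla\psi(\omega)=\int g(-y,\tau_y\omega)\,dy$. Stationarity gives
\[
0=\E[q\cdot\nabla\psi]=\E\int q(\tau_y\omega)\cdot g(y,\omega)\,dy .
\]
Hence $\PP(\Sigma_R)=0$ for every $R$. Rescaling $v$ and changing its sign completes the proof.
\end{proof}

\begin{lemma}[Uniformly elliptic homogenization]\label{classical}
Almost surely the following statements hold.

(a) If $v_\e\rightharpoonup v$ in $H^1(\Omega)$, then $\liminf\int\kappa^\e\nabla v_\e\cdot\nabla v_\e\ge\int A_0\nabla v\cdot\nabla v$.

(b) Let $f_\e\to f$ strongly in $X'$, and let $v_\e\in X$ solve $\int\kappa^\e\nabla v_\e\cdot\nabla\psi=f_\e(\psi)$ for all $\psi\in X$. Then $v_\e$ converges weakly to the solution $v$ for $A_0$ and $f$, and the energies converge. For all $G\in C(\overline\Omega)^n$,
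\[
\limsup\|\nabla v_\e-\Pi_0^\e G\|_{L^2}\le C\|\nabla v-G\|_{L^2}.
\]
\end{lemma}
\begin{proof}
This is classical; see \cite[Chapters 5 and 7]{JKO} and \cite{MT}.
\end{proof}

\begin{lemma}[Integrable charges]\label{stamp}
Let $g\in L^1(\Omega)$, and let $v\in X$ satisfy $\int\kappa^\e\nabla v\cdot\nabla\psi=\int g\psi$ for all $\psi\in X\cap L^\infty$. Then $\|\nabla v\|_{L^1}\le C\|g\|_{L^1}$.
\end{lemma}
\begin{proof}
For $G\in L^\infty(\Omega)^n$, let $\psi\in X$ solve $\int\kappa^\e\nabla\psi\cdot\nabla\varphi=\int G\cdot\nabla\varphi$ for all $\varphi\in X$. The De Giorgi--Stampacchia estimate \cite{St} gives $\|\psi\|_{L^\infty}\le C\|G\|_{L^\infty}$, with $C$ depending only on $\Omega$, $\lambda$ and $\Lambda$. Thus $\int G\cdot\nabla v=\int g\psi\le C\|g\|_{L^1}\|G\|_{L^\infty}$.
\end{proof}

\end{document}
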